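\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M(r,d)}
\newcommand{\CC}{\mathbb C}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Quot schemes and bundles with sections]{A short proof of Marian's comparison of Quot schemes and moduli of bundles with sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marian proved that a high power of the top universal Chern class, multiplied by a tautological class of low degree, has the same integral on a Quot scheme of a curve as on a moduli space of stable pairs. We derive this from one elementary dimension count, which treats the two spaces at once. The argument also enlarges the range of degrees allowed for the second factor.
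\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the main theorem of \cite{M}, which compares intersection numbers on two moduli spaces of bundles with sections. Let $C$ be a smooth complex projective curve of genus $g\ge2$, and let $N>r\ge2$. A \emph{pair} is a map $\varphi:\cO^N\to E$ to a vector bundle on $C$. Its rank, degree and slope are those of $E$. We set
$$e(k,n)=Nn-k(N-k)(g-1).$$

The first space is a Quot scheme. Let $Q(k,n)$ parametrize the subsheaves of $\cO^N$ of rank $k$ and degree $-n$. After dualizing, this is the fine moduli space of generically surjective pairs of rank $k$ and degree $n$. We write $Q_d=Q(r,d)$, with universal pair $\cO^N\to\cE^\vee$.

The second space, $B_d$, parametrizes the nonzero pairs of rank $r$ and degree $d$ such that $E$ is semistable and every proper subbundle containing the image of $\varphi$ has slope less than $d/r$. It is a fine projective moduli space, with universal pair $\cO^N\to\cV$, and it is smooth of dimension $e(r,d)$ for $d>2r(g-1)$; see \cite{BDW}, \cite{Lin}. The generically surjective pairs with $E$ semistable form an open subscheme $U$ of both $Q_d$ and $B_d$, over which the universal pairs are the same.

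Given a symplectic basis $1,\delta_1,\dots,\delta_{2g},\omega$ of $H^\star(C)$, define classes on $Q_d$ by
$$c_i(\cE^\vee)=a_i\otimes1+\sum_{j=1}^{2g}b_i^j\otimes\delta_j+f_i\otimes\omega,\qquad 1\le i\le r,$$
and define $\bar a_i,\bar b_i^j,\bar f_i$ on $B_d$ in the same way from $\cV$. A polynomial in these classes has \emph{degree} $t$ if it is homogeneous of cohomological degree $2t$.

\begin{theorem}\label{main}
Assume that $Q_d$ and $B_d$ have pure dimension $e=e(r,d)$. Let $s,t\ge0$ be integers with $rs+t=e$ and
\begin{equation}\label{range}
t<\frac{N}{r-1}+r(g-1).
\end{equation}
Then for every polynomial $P$ of degree $t$,
\begin{equation}\label{equal}
\int_{B_d}\bar a_r^{\,s}\,P(\bar a,\bar f,\bar b)=\int_{Q_d}a_r^s\,P(a,f,b).
\end{equation}
\end{theorem}

Theorem 1 of \cite{M} is the case in which $t\le N/r$, $N\ge2r+1$, both spaces are irreducible, and the $b$ classes occur in algebraic combinations. Marian remarked later that the condition $N\ge 2r+1$ is not essential \cite{M2}.

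The proof in \cite{M}, the only one we know of, represents every factor of the integrand by a degeneracy locus and moves these loci into general position. It then stratifies $Q_d$ and $B_d$ and examines the two boundaries separately, using dimension theorems for several Quot schemes. We keep Marian's representative of $a_r^s$, the locus where $s$ general sections vanish at $s$ given points, and her use of the gap between unequal slopes. Two observations replace the rest. First, a point outside $U$, in \emph{either} space, yields a generically surjective pair of lower rank and lower slope. One inequality, Lemma \ref{count} below, therefore excludes both complements of $U$. Second, once $a_r^s$ is localized on a compact subscheme of $U$, the class $P$ can simply be restricted there. It needs no representative and no transversality argument. We use no stratification of either space, and no theorem on the dimension of Quot schemes beyond the usual smoothness criterion.

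Several ingredients have precedents. That torsion of length $m$ absorbs at most $m$ point conditions is Bertram's observation \cite{B}, also used in \cite{M}. Holla \cite{H} interprets the vanishing loci representing $a_r$ as Quot schemes of elementary modifications. In that language, Lemma \ref{count} is a form of the bound of Lange and Hirschowitz on subbundles of a general bundle, and Proposition \ref{avoid} parallels Lemmas 2.1 and 3.2 of Lange and Newstead \cite{LN} on maximal subbundles. The change of degree in Section \ref{twist} is a standard device for Quot schemes \cite{B}, \cite{MO}. Finally, Rasul \cite{R} relates Quot schemes to moduli of semistable bundles by a general wall-crossing formula in Joyce's vertex algebra. None of these results is assumed here.

The theorem was designed for computing on the moduli space $\cM$ of stable bundles, with $r$ and $d$ coprime. We recall the deduction from \cite{M}. For $d>2r(g-1)$ the map $\pi:B_d\to\cM$ is a projective bundle, and $\cV=\pi^\star V\otimes\cO(1)$ for a universal bundle $V$. Suppose that its fibre dimension $N(d-r(g-1))-1$ equals $rs$. Then $\bar a_r^{\,s}$ has degree one on the fibres. Let $\tilde a,\tilde b,\tilde f$ be the classes defined by $V$, and take $t=\dim\cM=r^2(g-1)+1$.

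\begin{corollary}
In this situation, assume that $Q_d$ has pure dimension $e$ and that $N>r(r-1)^2(g-1)+r-1$. If $P$ has degree $\dim\cM$ and is formally invariant under twisting $V$ by a line bundle from the base, then
$$\int_{\cM}P(\tilde a,\tilde f,\tilde b)=\int_{Q_d}a_r^s\,P(a,f,b).$$
\end{corollary}

\section{Comparing intersections on $Q_d$ and $B_d$}

We begin with the dimension count. It gives Propositions \ref{avoid} and \ref{large}, which prove the theorem for all sufficiently large $d$, the standing assumption of \cite{M}. The last subsection removes that assumption. Two standard facts will be used.

\smallskip

\emph{Smoothness.} If $\cO^N\to F$ is a point of $Q(k,n)$ with $H^1(F)=0$, then $Q(k,n)$ is smooth of dimension $e(k,n)$ there. Indeed, put $R=\cO^N/F^\vee$. The obstruction space $H^1(F\otimes R)$ is a quotient of $H^1(F)^N=0$, and $\chi(F\otimes R)=e(k,n)$.

\smallskip

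\emph{Localized top Chern classes} \cite[\S\S6.2--6.3 and Proposition 14.1]{F}. Let $\sigma$ be a section of a bundle $W$ of rank $\rho$ on a scheme $X$, with zero scheme $Z$. An $e$-cycle $\xi$ on $X$ determines a class $\xi_\sigma\in A_{e-\rho}(Z)$ whose pushforward to $X$ is $c_\rho(W)\cap\xi$. This class does not change when $X$ is replaced by an open neighbourhood of $Z$. If $X$ is smooth of pure dimension $e$ and $Z$ has pure dimension $e-\rho$, then $[X]_\sigma=[Z]$.

\subsection{Pairs with prescribed zeros}

Fix distinct points $p_1,\dots,p_s\in C$, and let $v=(v_1,\dots,v_s)\in(\CC^N)^s$. A pair $\psi:\cO^N\to F$ \emph{vanishes on} a subset $I\subset\{1,\dots,s\}$ if the section $\psi(v_i)$ of $F$ is zero at $p_i$ for each $i\in I$. We call $\psi$ \emph{incident} if it vanishes on the whole of $\{1,\dots,s\}$.

\begin{lemma}\label{count}
For general $v$, every generically surjective incident pair of rank $0<k<r$ and degree $n\le s-2gN$ satisfies $ks\le e(k,n)$.
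\end{lemma}

\begin{proof}
A general $v$ has the following two properties for all $I$, all $0<k<r$ and all $0\le n'\le s$. There are finitely many cases, so it suffices to check each one separately.

\smallskip

(a) \emph{If $|I|\ge2gN$, no nonzero map $\alpha:\cO^N\to K_C$ vanishes on $I$.} This asks that a linear map $H^0(K_C)^N\to\bigoplus_{i\in I}K_C|_{p_i}$ be injective, which is an open condition on $v$. It holds when each standard basis vector occurs at least $2g$ times among the $v_i$, $i\in I$, since each component of $\alpha$ then has more than $2g-2$ zeros.

\smallskip

(b) \emph{If a surjective pair $\cO^N\to G$ of rank $k$ and degree $n'$, with $H^1(G)=0$, vanishes on $I$, then $k|I|\le e(k,n')$.} The surjective pairs with $H^1(G)=0$ form an open subscheme $M\subset Q(k,n')$, which is empty or of dimension $e(k,n')$. For a fixed point of $M$, vanishing on $I$ imposes $k$ independent linear conditions on each $v_i$, $i\in I$. The resulting locus in $M\times(\CC^N)^s$ thus has dimension at most $e(k,n')+Ns-k|I|$. It cannot dominate $(\CC^N)^s$ if $k|I|>e(k,n')$.

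\smallskip

Now let $\psi:\cO^N\to F$ be as in the statement. Let $G$ be its image and $m$ the length of $F/G$. Since $G$ is globally generated, its degree $n-m$ is nonnegative. The surjection $\cO^N\to G$ vanishes on $I=\{i:p_i\notin\operatorname{Supp}F/G\}$, and
$$|I|\ge s-m\ge s-n\ge2gN.$$
Composing this surjection with a nonzero map $G\to K_C$ would contradict (a). So $H^1(G)=0$ by Serre duality, and (b) gives
$$k(s-m)\le e(k,n-m)=e(k,n)-Nm.$$
Since $k\le N$, it follows that $ks\le e(k,n)$.
\end{proof}

\subsection{Intersections in large degree}

In this subsection we assume only that $rs+t=e(r,d)$, that $t\ge 0$ satisfies \eqref{range}, and that
\begin{equation}\label{big}
0\le d\le s-2gN.
\end{equation}
As $s$ grows like $Nd/r$ and $N>r$, condition \eqref{big} holds for all large $d$.

Let $X$ be either $Q_d$ or $B_d$. We write $\Phi:\cO^N\to\mathcal U$ for its universal pair and drop the bars on the tautological classes. Integrals are taken against the part $[X]$ of the fundamental cycle of dimension $e(r,d)$. Under the hypothesis of the theorem this is the whole fundamental cycle. Choose $v$ as in Lemma \ref{count}. The incident pairs in $X$ are the zeros of the section
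$$\sigma=\bigl(\Phi(v_i)|_{X\times p_i}\bigr)_{i}\quad\text{of}\quad W=\bigoplus_{i=1}^s\mathcal U|_{X\times p_i},\qquad c_{rs}(W)=a_r^s.$$

Suppose that an incident pair $\varphi:\cO^N\to E$ lies in $X\setminus U$. We obtain from it a generically surjective incident pair $\cO^N\to F$ of rank $0<k<r$ and slope $n/k<d/r$, as follows.
\begin{itemize}
\item If $X=Q_d$, then $E$ is not semistable. Take for $F$ a quotient bundle of $E$ of smaller slope.
\item If $X=B_d$, then $\varphi$ is nonzero and not generically surjective. Take for $F$ the saturation of its image. This has smaller slope by the definition of $B_d$. The pair remains incident because the fibres of $F$ inject into those of $E$.
\end{itemize}
In both cases $kd-rn\ge1$ and $n<d\le s-2gN$. By Lemma \ref{count},
\begin{align*}
kt=k\,e(r,d)-rks&\ge k\,e(r,d)-r\,e(k,n)\\
&=N(kd-rn)+kr(r-k)(g-1)\\
&\ge N+kr(g-1).
\end{align*}
Since $k\le r-1$, this contradicts \eqref{range}. We have shown:

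\begin{proposition}\label{avoid}
On both $Q_d$ and $B_d$, the zero scheme of $\sigma$ is contained in $U$.
\end{proposition}

Over $U$, the bundle $W$, the section $\sigma$ and the cycle $[X]$ are the same for the two choices of $X$. The two zero schemes are therefore one projective scheme $Z\subset U$, and the two localized classes $[X]_\sigma$ are one class $z\in A_t(Z)$. Passing to homology, the projection formula gives
$$\int_X a_r^s\,P(a,f,b)=\int_z P(a,f,b)|_Z .$$
The restrictions of $a,b,f$ to $Z$ are the K\"unneth components of the Chern classes of $\mathcal U|_{Z\times C}$. This bundle does not depend on the choice of $X$, so neither does the right-hand side. This proves:

\begin{proposition}\label{large}
If \eqref{range} and \eqref{big} hold, then so does \eqref{equal}.
\end{proposition}

\subsection{Intersections in the remaining degrees}\label{twist}

Now let $d,s,t$ be as in Theorem \ref{main}. Choose a reduced effective divisor $D$ on $C$ of degree $\ell>2g-2$, and set
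$$d'=d+r\ell,\qquad s'=s+N\ell,$$
so that $rs'+t=e(r,d')$. As $N>r$, we can take $\ell$ so large that $2r(g-1)<d'\le s'-2gN$.

Let $X$ be $Q_d$ or $B_d$, and let $X'$ be the corresponding space in degree $d'$, with universal pair $\Phi':\cO^N\to\mathcal U'$. A pair $\cO^N\to E$ belongs to $X$ exactly when the composite $\cO^N\to E\to E(D)$ belongs to $X'$. Moreover, a family of pairs $\cO^N\to E'$ vanishes along $D$ exactly when it factors, necessarily uniquely, through $E'(-D)$. Twisting therefore gives an embedding $\iota:X\to X'$ onto the zero scheme of the section
$$\Phi'|_{X'\times D}\quad\text{of}\quad\bigoplus_{p\in D}\bigl(\mathcal U'|_{X'\times p}\bigr)^{\oplus N},$$
a bundle of rank $Nr\ell$.

Along $\iota(X)$, the scheme $X'$ is smooth of dimension $e(r,d')=e+Nr\ell$. For $B_{d'}$ this holds because $d'>2r(g-1)$. For $Q_{d'}$ it holds because $H^1(E(D))=0$: the bundle $E$ is generically generated by sections, so it has no nonzero map to the negative line bundle $K_C(-D)$. Since $X$ has pure dimension $e$, we conclude that
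$$\iota_\star[X]=a_r^{N\ell}\cap[X'].$$

Finally, $\mathcal U=\iota^\star\mathcal U'(-D)$. Hence $P=\iota^\star P'$, where $P'$ is the polynomial of degree $t$ obtained from $P$ by the substitution $f_i\mapsto f_i-\ell(r-i+1)a_{i-1}$, with $a_0=1$. Thus
$$\int_Xa_r^s\,P=\int_{X'}a_r^{s'}\,P'.$$
By Proposition \ref{large}, the right-hand side is the same for $Q_{d'}$ and $B_{d'}$. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{BDW}

\bibitem[B]{B} A. Bertram, \emph{Towards a Schubert calculus for maps from a Riemann surface to a Grassmannian}, Internat. J. Math. \textbf{5} (1994), 811--825.

\bibitem[BDW]{BDW} A. Bertram, G. Daskalopoulos, R. Wentworth, \emph{Gromov invariants for holomorphic maps from Riemann surfaces to Grassmannians}, J. Amer. Math. Soc. \textbf{9} (1996), 529--571.

\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

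\bibitem[H]{H} Y. I. Holla, \emph{Maximal subbundles and Gromov invariants}, arXiv:math/0205069.

\bibitem[LN]{LN} H. Lange, P. E. Newstead, \emph{Maximal subbundles and Gromov--Witten invariants}, arXiv:math/0204216.

\bibitem[L]{Lin} Y. Lin, \emph{Moduli spaces of stable pairs}, Pacific J. Math. \textbf{294} (2018), 123--158.

\bibitem[M1]{M} A. Marian, \emph{On the intersection theory of Quot schemes and moduli of bundles with sections}, J. reine angew. Math. \textbf{610} (2007), 13--27; arXiv:math/0601275.

\bibitem[M2]{M2} A. Marian, \emph{The Segre--Verlinde correspondence for the moduli space of stable bundles on a curve}, arXiv:2207.13555.

\bibitem[MO]{MO} A. Marian, D. Oprea, \emph{Virtual intersections on the Quot scheme and Vafa--Intriligator formulas}, Duke Math. J. \textbf{136} (2007), 81--113.

\bibitem[R]{R} P. Rasul, \emph{Joyce's invariant and Virasoro constraints for Quot schemes on curves}, arXiv:2608.04795.

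\end{thebibliography}

\end{document}
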